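\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\lea}{\lessapprox}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Blow-up for the damped wave-type MHD equations]
{Finite-time blow-up for the 2D damped wave-type MHD equations}
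\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smooth solutions of the two-dimensional viscous and resistive MHD equations are global. It has been an open problem whether this remains true for the damped wave-type MHD equations, in which the induction equation contains the term $\gamma\partial_{tt}B$. We prove that it does not. For every $\gamma>0$ and all positive viscosities and resistivities, there are smooth compactly supported data whose solutions blow up in finite time, without any external force. Such blow-up data are dense among smooth data in the $H^s$ topology for every $s<\frac14$, with or without a background magnetic field. The exponent is sharp: for $s>\frac14$ the $H^s$ norm controls the lifespan, and small perturbations of a background field below an explicit strength are global. For two-dimensional fields with three components, the $L^2$ norm itself can blow up. The singularity is produced by a sequence of thin magnetic wave packets on one light ray, each driving a flow that amplifies the packets ahead of it.
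\end{abstract}

\maketitle

\section{Introduction}

A viscous, resistive, incompressible conducting fluid is usually described by the magnetohydrodynamic (MHD) equations
\begin{equation}\label{MHD}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla\Pi=\nu\Delta u+B\cdot\nabla B,\\
\partial_tB-\eta\Delta B+u\cdot\nabla B=B\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot B=0.
\end{cases}
\end{equation}
In two dimensions their smooth finite-energy solutions are global \cite{ST}. If the displacement current is kept in the derivation of the induction equation, one obtains the damped wave-type MHD equations, or MHD-wave system,
\begin{equation}\label{MHDw}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla\Pi=\nu\Delta u+B\cdot\nabla B,\\
\gamma\partial_{tt}B+\partial_tB-\eta\Delta B+u\cdot\nabla B=B\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot B=0,
\end{cases}
\end{equation}
with $\gamma,\nu,\eta>0$; see \cite{JWX,MNO}. Magnetic disturbances now travel at the speed $\sqrt{\eta/\gamma}$, and the energy identity of \eqref{MHD} is lost. The two-dimensional global regularity problem for \eqref{MHDw} was raised by Ji--Wu--Xu \cite{JWX}. It was raised again by Chen--Fei--Lin--Wu--Zu \cite{CFLWZ}, who note that even finite-time blow-up of the $L^2$ norm had not been excluded. In this paper we answer the global regularity problem in the negative.

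We allow a background magnetic field $\alpha e_2=(0,\alpha)$ with $\alpha\in\R$; the case $\alpha=0$ is included. Writing $B=\alpha e_2+b$, we study on $\R^2$ the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla\Pi=b\cdot\nabla b+\alpha\partial_2b,\\
\gamma\partial_{tt}b+\partial_tb-\eta\Delta b+u\cdot\nabla b=b\cdot\nabla u+\alpha\partial_2u,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b,\partial_tb)|_{t=0}=(u_0,b_0,a_0).
\end{cases}
\end{equation}
Let $\cH^s$ be the space of divergence-free triples in $H^s\times H^s\times H^{s-1}$, and let $\cH^\infty=\bigcap_s\cH^s$. Every datum $W_0=(u_0,b_0,a_0)\in\cH^\infty$ generates a unique smooth solution $W=(u,b,\partial_tb)$ on a maximal interval $[0,T^*)$; see Lemma~\ref{cont}.

The known global results require either smallness or additional dissipation. Matsui--Nakasato--Ogawa \cite{MNO} treated small data in Fourier--Sobolev spaces and justified the limit $\gamma\to0$. Ji--Wu--Xu \cite{JWX} proved global well-posedness in two dimensions under a condition linking $\gamma$ to the size of the data. Xie--Yu \cite{XY} obtained global solutions and decay rates for data that are small in $H^m\times H^{m+1}\times H^m$ with $m>0$. Sun--Wang \cite{SW} considered a version with stronger, fractional dissipation. Chen--Fei--Lin--Wu--Zu \cite{CFLWZ} replaced the viscosity by vertical damping and proved that a weak background field is stable in $H^3\times H^4\times H^3$. Since both \eqref{MHD} and the Navier--Stokes--Maxwell system \cite{Mas} are globally regular in two dimensions, one might expect the smallness assumptions to be removable. Our main result shows that they are not.

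\begin{Thm}\label{Thm1}
Let $\gamma,\nu,\eta>0$, $\alpha\in\R$ and $0\le s<\frac14$. For every $(u_0,b_0,a_0)\in\cH^\infty$ and every $\epsilon>0$ there are divergence-free fields $\tilde b_0,\tilde a_0\in C_c^\infty(\{|x|<\epsilon\})$ with
\[
\|\tilde b_0\|_{H^s}+\|\tilde a_0\|_{H^{s-1}}\le\epsilon
\]
such that the solution of \eqref{sys} with data $(u_0,b_0+\tilde b_0,a_0+\tilde a_0)$ has lifespan $T^*<\epsilon$. It satisfies
\begin{equation}\label{blow}
\int_0^{T^*}\|u(t)\|_{L^\infty}\,dt=\infty,\qquad
\limsup_{t\uparrow T^*}\|b(t)\|_{L^q}=\infty\quad(4<q\le\infty),
\end{equation}
while $\|(u,b)(t)\|_{L^2}$ stays bounded on $[0,T^*)$.
\end{Thm}

In particular, a fluid at rest can be driven to a singularity by a smooth compactly supported magnetic perturbation of arbitrarily small energy, whatever the background field.

The next theorem concerns the $L^2$ norm. It deals with solutions of \eqref{MHDw} that depend on $(x_1,x_2,t)$ and take values in $\R^3$. These are also finite-energy solutions of the three-dimensional system on $\R^2\times\mathbb T$.

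\begin{Thm}\label{Thm2}
Let $\gamma,\nu,\eta>0$. There is a smooth solution $u,B:\R^2\times[0,T^*)\to\R^3$ of \eqref{MHDw}, with $T^*<\infty$, $u(0)=0$ and $B(0),\partial_tB(0)\in C_c^\infty(\R^2)$, that belongs to $C([0,T^*);H^m)$ for every $m$ and satisfies
\[
\limsup_{t\uparrow T^*}\|B(t)\|_{L^2}=\infty .
\]
The same holds with $L^2$ replaced by $H^{-k}$, for all $k\ge0$.
\end{Thm}

The last theorem shows that the exponent $\frac14$ in Theorem~\ref{Thm1} cannot be increased.

\begin{Thm}\label{Thm3}
Let $\gamma,\nu,\eta>0$, $\alpha\in\R$ and $\frac14<s<\frac12$. There are $c,C>0$, depending only on these parameters, such that the following holds for every $W_0\in\cH^\infty$.
\begin{itemize}
\item[(i)] The lifespan satisfies $T^*\ge c(1+\|W_0\|_{\cH^s})^{-C}$.
\item[(ii)] If $\gamma\alpha^2<\eta+\nu$ and $\|W_0\|_{\cH^s}\le c$, then $T^*=\infty$ and $\sup_{t\ge0}\|W(t)\|_{\cH^s}\le C\|W_0\|_{\cH^s}$.
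\end{itemize}
\end{Thm}

\begin{Rem}
Our construction uses $\nu>0$, so it does not cover the inviscid system of \cite{CFLWZ}. We do not decide the endpoint $s=\frac14$, nor whether the $L^2$ norm can blow up for fields with only two components. Near the singularity the fluid moves faster than the waves. Theorem~\ref{Thm1} therefore describes a breakdown of the model \eqref{MHDw}, which keeps the displacement current in the induction equation and omits it from the Lorentz force.
\end{Rem}

We now explain the mechanism, taking $\gamma=\eta=1$ and $\alpha=0$. Let $z=x_1-t$ and $y=x_2$. Consider a high-frequency wave $B\approx\sqrt{2\rho}\cos(\lambda z)e_2$, whose intensity $\rho(t,z,y)$ lives on a very small scale. Geometric optics for $B$ and the Stokes approximation for $u$ give
\begin{equation}\label{model}
\partial_t\rho=(u_1-1)\rho,\qquad -\nu\Delta u+\nabla\Pi=e_2\partial_y\rho,\qquad\nabla\cdot u=0 .
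\end{equation}
Suppose that $\rho$ is concentrated on a thin sheet parallel to the $y$-axis, with length $w$ and mass of order $wX$. On the sheet the resulting flow is tangential, so the wave hardly acts on itself. At a distance $w$ ahead of the sheet, however, $u_1\approx X$. We place infinitely many sheets at $z=-w_n$, with $w_n=e^{-n^2}$. Their strengths then approximately obey
\[
\dot X_n=\Big(\sum_{k<n}X_k-1\Big)X_n .
\]
This system blows up in finite time for data that decay faster than every power of $w_n$, that is, for smooth data. A sheet of length $w$ avoids diffraction for a unit time if $\lambda\gg w^{-2}$. Its $H^s$ norm is about $\lambda^sw^{1/2}$, which explains the exponent $\frac14$.

The difficulty is to justify \eqref{model}. The $n$th packet grows by a factor larger than every power of its frequency, whereas the errors of geometric optics are only polynomially small. Two observations resolve this. First, by finite speed of propagation, neither the $n$th packet nor its error can reach the stronger flows created by the packets ahead. Second, we choose the profile so that each packet lies almost at the maximum of the velocity component $u_1$ created by the packets behind it. A one-sided energy estimate, Proposition~\ref{key}, then shows that the error grows essentially no faster than the packet. The leading order of geometric optics is therefore enough.

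The idea of building a singularity from layers, each amplified by its predecessors, comes from C\'ordoba and Mart\'inez-Zoroa \cite{CM1,CM2}; see \cite{OAI,Zh} for recent work on the unforced Euler equations. The system for $X_n$ is close to the Obukhov model with super-exponentially separated shells, for which Palasek \cite{Pa} proved blow-up from smooth data. Proposition~\ref{key} uses the ghost weight of Alinhac \cite{Al}. Theorem~\ref{Thm3} uses the refined Strichartz estimate of Klainerman--Tataru \cite{KT}.

Section~\ref{Pre} contains the energy estimate and two lemmas. Theorems~\ref{Thm1}, \ref{Thm2} and \ref{Thm3} are proved in Sections~\ref{Blow}, \ref{Ltwo} and \ref{Sharp}, respectively.

The change of variables $t=\gamma t'$, $x=\sqrt{\gamma\eta}\,x'$, $(u,B)=\sqrt{\eta/\gamma}\,(u',B')$ replaces $(\gamma,\eta,\nu,\alpha)$ by $(1,1,\nu/\eta,\alpha\sqrt{\gamma/\eta})$. We assume from now on that $\gamma=\eta=1$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$, $\PP$ for the Leray projection, and $\nabla^\perp=(-\partial_2,\partial_1)$.

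\section{A key energy estimate}\label{Pre}

In Proposition~\ref{key}, Lemma~\ref{sheet} and Sections~\ref{Blow} and \ref{Ltwo} we use the moving coordinates $z=x_1-t$, $y=x_2$, and we write $x=(z,y)$. There $\partial_t$ is taken at fixed $(z,y)$, and the original time derivative is $D_t=\partial_t-\partial_z$. Set
\[
L=D_t^2+D_t-\Delta+u\cdot\nabla
=\partial_t^2-2\partial_t\partial_z-\partial_y^2+\partial_t-\partial_z+u\cdot\nabla .
\]
If $\nabla\cdot u=0$ and $L\phi=0$, then $\nabla^\perp\phi$ solves the induction equation in \eqref{MHDw}. We write $|\partial\phi|^2=|D_t\phi|^2+|\nabla\phi|^2$. In the following estimate it is essential that $u_1$ enters with its sign and with coefficient one.

\begin{Prop}\label{key}
Let $\Omega$ be $\R^2$ or a half-plane $\{z>z_0\}$. Let $u$ be smooth, and let $\phi$ be a smooth complex function on $[0,T]\times\R^2$ supported in $\{|x|\le1\}$. Assume that $m\in L^1(0,T)$ and
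\[
u_1+\tfrac32|z|^{1/2}|u|^2\le m(t)\qquad\text{for }(t,x)\in\supp\phi,\ x\in\Omega .
\]
Put $M(t)=\frac12\int_0^tm$. Then, with an absolute constant $C$,
\[
e^{-M(t)}\|\partial\phi(t)\|_{L^2(\Omega)}
\le C\Big(\|\partial\phi(0)\|_{L^2(\Omega)}+\int_0^te^{-M(\tau)}\|L\phi(\tau)\|_{L^2(\Omega)}\,d\tau\Big).
\]
\end{Prop}

\begin{proof}
Let $\cE=\frac12|\partial\phi|^2$ and
\[
\cG=\cE+\re(\overline{D_t\phi}\,\partial_z\phi)=\tfrac12\big(|\partial_t\phi|^2+|\partial_y\phi|^2\big),\qquad 0\le\cG\le2\cE .
\]
Multiplying $L\phi$ by $\overline{D_t\phi}$ gives
\[
\partial_t\cE-\partial_z\cG-\partial_y\re(\overline{D_t\phi}\,\partial_y\phi)+|D_t\phi|^2
=u_1\cE-u_1\cG-u_2\re(\overline{D_t\phi}\,\partial_y\phi)+\re(\overline{D_t\phi}\,L\phi).
\]
The second and third terms on the right are together at most
\[
(\sqrt2|u_1|+2|u_2|)\sqrt{\cE\cG}\le\sqrt6\,|u|\sqrt{\cE\cG}\le|z|^{-1/2}\cG+\tfrac32|z|^{1/2}|u|^2\cE .
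\]
Multiply the identity by $\omega(z)=\exp(2\operatorname{sgn}(z)|z|^{1/2})$ and integrate over $\Omega$. Since $\omega'=|z|^{-1/2}\omega$, and the boundary term at $z=z_0$ has a favorable sign,
\[
\int_\Omega\omega\,\partial_z\cG\,dx\le-\int_\Omega|z|^{-1/2}\omega\,\cG\,dx .
\]
Hence
\[
\frac d{dt}\int_\Omega\omega\,\cE\,dx\le m(t)\int_\Omega\omega\,\cE\,dx+\int_\Omega\omega\,|D_t\phi||L\phi|\,dx .
\]
As $e^{-2}\le\omega\le e^2$ on $\supp\phi$, Gronwall's inequality completes the proof.
\end{proof}

We next describe the Stokes flow in \eqref{model}. Differentiating the two-dimensional Stokeslet shows that
\begin{equation}\label{S}
S(x)=\frac1{4\pi\nu}\,\frac{z^2-y^2}{|x|^4}\,x\qquad\text{satisfies}\qquad-\nu\Delta S=\PP(e_2\partial_y\delta_0).
\end{equation}

\begin{Lem}\label{sheet}
The first component $S_1$ of $S$ has the following properties.
\begin{itemize}
\item[(i)] If $\rho$ is supported in a strip $\{|z-z_0|\le d\}$, then $\|S_1*\rho\|_\infty\le Cd\|\rho\|_\infty$. If in addition $|\rho(z,y)-\rho(z,y')|\le H|y-y'|^\beta$ with $0<\beta<1$, then $|S_1*\rho|\le C_\beta Hd^{1+\beta}$ in that strip.
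\item[(ii)] There is a nonnegative $\psi\in C_c^\infty(\R)$ such that $\Phi(z,y)=\int_\R S_1(z,y-y')\psi(y')^2dy'$ is Lipschitz on $\R^2$ and
\[
\Phi(0,y)=0,\qquad|\Phi|\le1=\Phi(1,0).
\]
\end{itemize}
\end{Lem}

\begin{proof}
For $z>0$ we have $4\nu S_1=-z\,\partial_z\big(z/(\pi|x|^2)\big)$, and $S_1$ is odd in $z$. So for $z\ne0$ the Fourier transform of $S_1(z,\cdot)$ is $z|\xi|e^{-|z\xi|}/(4\nu)$. In particular $\int S_1(z,y)\,dy=0$. Moreover $|S_1|\le C|z|/|x|^2$, and so $\int|S_1(z,y)||y|^\beta dy\le C_\beta|z|^\beta$ for $0\le\beta<1$. These two facts give (i).

Let $\psi$ be the autocorrelation of a nonzero nonnegative bump function. Then $\widehat\psi\ge0$, hence $\widehat{\psi^2}\ge0$, and
\[
\Phi(z,y)=\frac1{8\pi\nu}\int_\R z|\xi|e^{-|z\xi|}\,\widehat{\psi^2}(\xi)\,e^{i\xi y}\,d\xi .
\]
Thus $\Phi$ is Lipschitz, vanishes at $z=0$, and satisfies $|\Phi(z,y)|\le\Phi(|z|,0)$. The function $\Phi(\cdot,0)$ is positive on $(0,\infty)$ and tends to zero at both ends, so it attains its maximum at some $z_*>0$. Replacing $\psi(y)$ by $c\psi(z_*y)$ replaces $\Phi(x)$ by $c^2\Phi(z_*x)$. A suitable $c$ gives (ii).
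\end{proof}

We recall two standard estimates, stated in the original coordinates. The first is maximal regularity for the heat equation \cite[Chapter 7]{LR}. If $\partial_tv-\nu\Delta v=F$ on $(0,T)$, $v(0)=0$ and $1<a,q<\infty$, then
\begin{equation}\label{MR}
\|v\|_{L^aW^{1,q}}+\|\partial_tv\|_{L^aW^{-1,q}}\le C\|F\|_{L^aW^{-1,q}},
\end{equation}
with $C$ uniform for $T$ in bounded sets. If $a>2$, the right side also bounds $\|v\|_{L^\infty L^q}$, by Duhamel's formula and H\"older's inequality.

The second concerns a solution $B=\alpha e_2+b$ of the induction equation with given velocity $u$. Suppose that $B(t)$ is supported in a set $O$, and let $2<p<\infty$. The wave energy identity and the embedding $H^1\subset L^{2p/(p-2)}$ show that $H=(\|b\|_{H^1}^2+\|\partial_tb\|_2^2)^{1/2}$ satisfies
\begin{equation}\label{Hone}
H'\le C\big(1+\|u\|_{L^\infty(O)}+\|\nabla u\|_{L^p(O)}\big)H+|\alpha|\,\|\nabla u\|_{L^2(O)} .
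\end{equation}

\begin{Lem}\label{cont}
Every $W_0\in\cH^\infty$ generates a unique maximal solution $W\in C([0,T^*);\cH^\infty)$ of \eqref{sys}. If $T^*<\infty$, then $\|b(t)\|_2+\|b(t)\|_{2p}$ is unbounded on $[0,T^*)$ for every $2<p<\infty$.
\end{Lem}

\begin{proof}
All nonlinear terms are divergences of products. Hence the contraction principle gives local well-posedness in $\cH^m$ for $m\ge2$. The product estimate $\|fg\|_{H^m}\le C(\|f\|_\infty\|g\|_{H^m}+\|g\|_\infty\|f\|_{H^m})$ and the viscosity give
\begin{equation}\label{Hm}
\frac d{dt}\|W\|_{\cH^m}^2\le C_m\big(1+\|u\|_\infty^2+\|b\|_\infty^2\big)\|W\|_{\cH^m}^2 .
\end{equation}
So the lifespan does not depend on $m$.

Suppose that $T^*<\infty$ and $b\in L^\infty(0,T^*;L^2\cap L^{2p})$. Then $B\otimes B-\alpha^2e_2\otimes e_2$ is bounded in $L^2\cap L^p$, and the energy estimate gives $u\in L^\infty L^2\cap L^2H^1$. Since $\|u\otimes u\|_p\le C\|u\|_2^{2/p}\|\nabla u\|_2^{2/p'}$, \eqref{MR} yields $u\in L^{p'}W^{1,p}$. By \eqref{Hone}, $b\in L^\infty H^1$. We now insert in \eqref{Hm}, with $m=2$, the inequality of Brezis--Gallou\"et \cite{BG},
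\[
\|f\|_\infty^2\le C(1+\|f\|_{H^1}^2)\log(e+\|f\|_{H^2}).
\]
It follows that $W$ is bounded in $\cH^2$, which contradicts the maximality of $T^*$.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{Blow}

We first construct the data and state a bootstrap ansatz. We then estimate the intensities of the packets, the packets themselves, and the remaining part of the velocity.

\subsection{The initial data}
Fix $\chi\in C_c^\infty(\{|x|<3\})$ with $\chi=1$ on $\{|x|\le2\}$. We begin by removing the magnetic field from a small ball. Write $\alpha e_2+b_0=\nabla^\perp\Psi_0$ and $a_0=\nabla^\perp\Psi_1$, with $\Psi_j$ smooth and $\Psi_j(0)=0$. As $r\to0$, the fields $\nabla^\perp(\chi(x/5r)\Psi_j)$ are $O(r)$ in $L^2$ and $O(1)$ in $H^1$. They are therefore $O(r^{1-s})$ in $H^s$. After subtracting them from $b_0$ and $a_0$, we may assume that
\begin{equation}\label{hole}
\alpha e_2+b_0=a_0=0\quad\text{on }\{|x|\le10r\},\qquad\text{for some }0<r<\min(\epsilon,1)/15 .
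\end{equation}

Choose $0<\delta\le\frac1{10}$ with $(2+4\delta)s<\frac12$, and put
\[
\beta=\frac\delta4,\qquad p=\frac2{1-\beta}\in(2,3),\qquad\text{so that}\qquad(1+\delta)(1-\beta)\ge1+\frac\delta2 .
\]
Let $n_0$ be a large integer. All indices $k,n$ of packets are at least $n_0$. Define
\[
w_n=e^{-n^2},\quad\Theta_n=e^{n^{7/4}},\quad K_n=n^{3/2},\quad
d_n=\frac{w_n}{\Theta_n},\quad h_n=w_n^{1+\delta},\quad\lambda_n=w_n^{-2-4\delta}.
\]
Let $\psi$ be given by Lemma~\ref{sheet}, with $\supp\psi\subset(-\ell,\ell)$. Let $0\le\zeta\in C_c^\infty((-1,1))$ satisfy $\int\zeta^2=1$. The $n$th sheet is
\[
Q_n=\{|z+w_n|\le d_n,\ |y|\le\ell w_n\},\qquad\text{with center }x^{(n)}=(-w_n,0).
\]
Its profile, initial strength and initial amplitude are
\[
\sigma_n(x)=\frac1{d_n}\,\zeta\Big(\frac{z+w_n}{d_n}\Big)^2\psi\Big(\frac y{w_n}\Big)^2,\qquad
X_n^0=n_0^2\exp\Big(-\sum_{k<n}K_k\Big),\qquad f_n^0=\sqrt{X_n^0\sigma_n}.
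\]
We set
\begin{equation}\label{data}
\tilde b_0=\sqrt2\,\sum_n\nabla^\perp\big(\lambda_n^{-1}f_n^0\sin(\lambda_nz)\big),\qquad\tilde a_0=-\partial_z\tilde b_0 .
\end{equation}
For $m\ge0$, the $H^m$ norm of the $n$th term is at most $C_m\lambda_n^m(X_n^0w_n)^{1/2}$. Since $\sum_{k<n}K_k\sim\frac25n^{5/2}$ as $n\to\infty$, the series converges in every $H^m$. Thus $\tilde b_0$ and $\tilde a_0$ are smooth, and they are supported in $\{|x|\le r\}$ when $n_0$ is large. Moreover,
\[
\|\tilde b_0\|_{H^s}+\|\tilde a_0\|_{H^{s-1}}\le Cn_0\sum_{n\ge n_0}w_n^{\frac12-(2+4\delta)s}\longrightarrow0\qquad(n_0\to\infty).
\]
Let $(u,b)$ be the maximal solution with data $(u_0,b_0+\tilde b_0,a_0+\tilde a_0)$.

\subsection{The bootstrap ansatz}
We define the intensities by the first equation of \eqref{model}, using the true velocity:
\[
\rho_n(t,x)=X_n^0\sigma_n(x)\exp\int_0^t\big(u_1(\tau,x)-1\big)d\tau=X_n(t)\,\sigma_n(x)\,e^{\theta_n(t,x)} .
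\]
Here
\[
X_n(t)=X_n^0\exp\int_0^t\big(u_1(\tau,x^{(n)})-1\big)d\tau,\qquad
\theta_n(t,x)=\int_0^t\big(u_1(\tau,x)-u_1(\tau,x^{(n)})\big)d\tau .
\]
We also put
\[
Y_n(t)=\int_0^tX_n\,d\tau,\qquad Z_n=\sum_{k<n}X_k,\qquad G_n=\exp\Big(\frac12\sum_{k<n}Y_k\Big),
\]
and we split the velocity as
\[
u=\bar u+v,\qquad\bar u=\sum_n\bar u^{(n)},\qquad\bar u^{(n)}=(\chi S)*\rho_n .
\]
For $t<T^*$, both $\rho=\sum_n\rho_n$ and $\bar u$ are smooth, and they are supported in $\{|x|\le4\}$. On the unit ball, $\bar u^{(n)}=S*\rho_n$. The remainder $v$ is measured by
\[
\cV(t)=\sum_{q\in\{2,p\}}\Big(\|v\|_{L^\infty(0,t;L^q)}+\|v\|_{L^p(0,t;W^{1,q})}+\|\partial_tv\|_{L^p(0,t;W^{-1,q})}\Big).
\]
Let $R\ge1$ be a constant, to be fixed in Section~\ref{close}. Choose $0<T\le r$ with
\begin{equation}\label{T}
T^{\beta/p}(1+R)^2\le1 .
\end{equation}
Our ansatz is that, for some $t_1<\min(T,T^*)$ and all $n$,
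\begin{equation}\label{ansatz}
\cV(t_1)\le R,\qquad Y_n(t_1)\le2K_n,\qquad|\theta_n|\le1\ \text{ on }[0,t_1]\times Q_n .
\end{equation}
Until Section~\ref{close} we assume \eqref{ansatz} and work on $[0,t_1]$.

Constants $C$ may depend on $\nu,\alpha,\delta,r$ and $(u_0,b_0,a_0)$. They do not depend on $n,n_0,R,T$ or $t_1$. The integer $n_0$ is chosen last. In estimates that concern the index $n$, the notation $a\lea b$ means $a\le\Theta_n^Cb$. For fixed $C,c>0$ and large $n_0$ we have
\begin{equation}\label{scales}
e^{CK_n}\le\Theta_n,\qquad\sum_{k\ge n}\Theta_k^Cw_k^c\le2\Theta_n^Cw_n^c\le w_n^{c/2},\qquad
\sum_{k\ne n}K_k\min\Big(\frac{w_k}{w_n},\frac{w_n}{w_k}\Big)\le e^{-n}.
\end{equation}
Let
\[
V(t)=1+\|v\|_{H^1}+\|v\|_{W^{1,p}}+\|\partial_tv\|_{W^{-1,p}},\qquad\kappa(t)=V(t)+\sum_ke^{-k}X_k(t).
\]
By Morrey's inequality, \eqref{T} and \eqref{ansatz},
\begin{equation}\label{V}
\|v\|_{C^\beta}\le CV,\qquad\int_0^{t_1}V^2\,dt\le1,\qquad\int_0^{t_1}\kappa\,dt\le2 .
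\end{equation}
Finally, we use the sets
\[
\Omega_n=\{w_n/2\le|x|\le1\},\qquad\Gamma_n=\{w_n/2\le|x|\le(\ell+2)w_n\},\qquad Q_n^+=Q_n+(2w_n,0).
\]
The annulus $\Gamma_n$ contains the $h_n$-neighborhoods of $Q_n$ and $Q_n^+$. The rectangle $Q_n^+$ is needed only for Theorem~\ref{Thm2}.

\subsection{A priori estimate on the intensities}

\begin{Prop}\label{int}
We have $Y_n\le\frac32K_n$, and $|\theta_n|\le\frac12$ on $Q_n$. Moreover,
\begin{equation}\label{XY}
C^{-1}X_n\le X_n^0G_n^2\le CX_n,\qquad X_n\le\Theta_n,\qquad Y_{n+1}\le Ce^{Y_n-K_n},
\end{equation}
and
\begin{gather}
u_1\le Z_n+X_n+C\kappa\ \text{ on }\Omega_n,\qquad u_1\ge Z_n-X_n-C\kappa\ \text{ on }\Gamma_n,\label{match}\\
u_1(t,0)\ge\sum_kX_k-C\kappa.\label{origin}
\end{gather}
\end{Prop}

\begin{proof}
\textbf{Step I. The effect of the other sheets.}
By the ansatz, $\|\rho_k\|_1\le CX_kw_k$. Hence, for $j=0,1$,
\begin{equation}\label{far}
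\begin{aligned}
|\nabla^j\bar u^{(k)}(x)|&\le CX_kw_k|x|^{-1-j}&&\text{if }|x|\ge2(\ell+2)w_k,\\
|\nabla^j\bar u^{(k)}(x)|&\le CX_kw_k^{-j}&&\text{if }|x|\le w_k/4 .
\end{aligned}
\end{equation}
The first line applies on $\Omega_n$ when $k>n$. The second applies on $\Gamma_n$ when $k<n$. Write $\theta_n=\theta_n^{\rm s}+\theta_n^{\rm e}$, where
\[
\theta_n^{\rm s}(t,x)=\int_0^t\big(\bar u^{(n)}_1(\tau,x)-\bar u^{(n)}_1(\tau,x^{(n)})\big)d\tau .
\]
For $x,x'\in Q_n$, the bounds \eqref{far}, \eqref{V} and \eqref{scales} give
\begin{equation}\label{ext}
\begin{split}
|\theta_n^{\rm e}(t,x)-\theta_n^{\rm e}(t,x')|
&\le C\frac{|x-x'|}{w_n}\sum_{k\ne n}Y_k\min\Big(\frac{w_k}{w_n},\frac{w_n}{w_k}\Big)+C|x-x'|^\beta\\
&\le Ce^{-n}\Big(\frac{|x-x'|}{w_n}\Big)^\beta .
\end{split}
\end{equation}
Since $\theta_n^{\rm e}(t,x^{(n)})=0$, we have in particular $|\theta_n^{\rm e}|\le Ce^{-n}$ on $Q_n$.

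\smallskip
\textbf{Step II. The effect of a sheet on itself.}
Let $m_n(t)=\sup_{Q_n}|\theta_n^{\rm s}(t)|$. By the ansatz and Step I, $m_n\le2$. By \eqref{ext}, the function $\sigma_ne^{\theta_n^{\rm e}}$ is $\beta$-H\"older in $y$ with constant $Cd_n^{-1}w_n^{-\beta}$. Also,
\[
|\rho_n-X_n\sigma_ne^{\theta_n^{\rm e}}|\le CX_nd_n^{-1}m_n .
\]
Lemma~\ref{sheet}(i) therefore gives $|\bar u^{(n)}_1|\le CX_n(\Theta_n^{-\beta}+m_n)$ on $Q_n$. It follows that
\[
m_n(t)\le C\int_0^tX_n\big(\Theta_n^{-\beta}+m_n\big)d\tau,\qquad\text{and so}\qquad m_n\le\Theta_n^{-\beta}e^{CK_n}\le e^{-n}.
\]
Thus $|\theta_n|\le Ce^{-n}\le\frac12$ on $Q_n$.

\smallskip
\textbf{Step III. The first velocity component.}
Since $S_1$ is homogeneous of degree $-1$,
\[
S_1*\sigma_n(x)=\int\zeta(\tau)^2\,\Phi\Big(\frac{z+w_n}{w_n}-\frac\tau{\Theta_n},\frac y{w_n}\Big)d\tau .
\]
By Lemma~\ref{sheet} and Step II, we obtain
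\begin{equation}\label{prof}
\big|\bar u^{(n)}_1(t,x)-X_n\Phi(e_1+x/w_n)\big|\le Ce^{-n}X_n\qquad(|x|\le1).
\end{equation}
Taking $x=0$ and summing gives \eqref{origin}. For $k>n$, \eqref{far} gives $|\bar u^{(k)}|\le Ce^{-k}X_k$ on $\Omega_n$. Together with \eqref{prof} and $\Phi\le1$, this proves the upper bound in \eqref{match}. If $x\in\Gamma_n$ and $k<n$, then $|x|/w_k\le e^{-k}$, so $\Phi(e_1+x/w_k)=1+O(e^{-k})$. Hence
\begin{equation}\label{onG}
\big|u_1-Z_n-X_n\Phi(e_1+x/w_n)\big|\le C\kappa\qquad\text{on }\Gamma_n .
\end{equation}
This proves the lower bound in \eqref{match}.

\smallskip
\textbf{Step IV. The strengths.}
At $x=x^{(n)}$, \eqref{onG} reads $|u_1-Z_n|\le C\kappa$, because $\Phi(0,0)=0$. Integration in time gives the first assertion of \eqref{XY}. Consequently
\[
C^{-1}X_ne^{Y_n-K_n}\le X_{n+1}\le CX_ne^{Y_n-K_n}.
\]
Since $Y_n'=X_n$, a second integration gives
\[
C^{-1}e^{-K_n}(e^{Y_n}-1)\le Y_{n+1}\le Ce^{-K_n}(e^{Y_n}-1).
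\]
The upper bound gives the third assertion of \eqref{XY}. The lower bound and $Y_{n+1}\le2K_{n+1}$ give $e^{Y_n-K_n}\le CK_{n+1}$. Therefore
\[
Y_n\le K_n+\log(CK_{n+1})\le\tfrac32K_n,\qquad X_{n+1}\le CK_{n+1}X_n .
\]
Since $X_{n_0}\le Cn_0^2$, we conclude that $X_n\le Cn^2(CK_n)^n\le\Theta_n$.
\end{proof}

We also need some cruder bounds on the velocity.

\begin{Lem}\label{vel}
We have
\begin{gather}
|\bar u|\le|x|^{-1/4},\qquad|\partial_t\bar u|\le n_0^{-1}V|x|^{-1/4},\label{v1}\\
\|u\|_{L^\infty(\Omega_n)}\lea V,\qquad\|\nabla u\|_{L^p(\Omega_n)}\lea w_n^{-\beta}V.\label{v2}
\end{gather}
Let $\tilde u$ be the convolution of $u$ in $x$ with a standard mollifier supported in $\{|x|\le h_n\}$. Then, on $Q_n\cup Q_n^+$,
\begin{equation}\label{v3}
|u-\tilde u|\lea h_n^\beta V,\qquad|\nabla^j\tilde u|\lea h_n^{-j}V\quad(0\le j\le2),\qquad|\partial_t\tilde u|\lea h_n^{-2}V .
\end{equation}
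\end{Lem}

\begin{proof}
The function $\rho_k$ is supported in $\{|x|\le Cw_k\}$ and is bounded by $C\Theta_k^2/w_k$. Direct integration and the Calder\'on--Zygmund inequality give
\begin{equation}\label{CZ}
|\chi S|*\rho_k\le C\Theta_k^2\min\Big(1,\frac{w_k}{|x|}\Big),\qquad
\|\nabla\bar u^{(k)}\|_q\le C\Theta_k^2w_k^{\frac2q-1}\quad(2\le q\le4).
\end{equation}
Summing the first bound over $k$ proves the first part of \eqref{v2}. For the second part we use \eqref{CZ} when $k\le n$. When $k>n$, \eqref{far} gives $\|\nabla\bar u^{(k)}\|_{L^p(\Omega_n)}\le C\Theta_kw_kw_n^{-1-\beta}$, and we sum by \eqref{scales}.

Since $\partial_t\rho_k=(u_1-1)\rho_k$ and $Q_k\subset\Omega_k$, we also have
\[
|\partial_t\bar u^{(k)}|\le\Theta_k^CV\min(1,w_k/|x|).
\]
Bounding the minimum by $(w_k/|x|)^{1/4}$ here and in \eqref{CZ}, we obtain \eqref{v1}. The same estimate gives $|\partial_t\bar u|\lea V$ on $\Omega_n$. The mollification of $\partial_tv$ is bounded by $Ch_n^{-1-2/p}V\le Ch_n^{-2}V$. This proves the last part of \eqref{v3}. The middle part follows from \eqref{v2}.

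Finally, consider a ball of radius $h_n$ contained in $\Gamma_n$. On it, the oscillation of $v$ is at most $Ch_n^\beta V$. That of $\sum_{k\ne n}\bar u^{(k)}$ is $\lea h_n/w_n$, by \eqref{far}. That of $\bar u^{(n)}$ is $\lea(h_n/w_n)^{1/2}$, by \eqref{CZ} with $q=4$ and Morrey's inequality. Since $(h_n/w_n)^{1/2}=w_n^{\delta/2}\le h_n^\beta$, the first part of \eqref{v3} follows.
\end{proof}

\subsection{A priori estimate on the wave packets}
We now justify geometric optics for the operator $L$ with the true velocity $u$. The same argument covers two cases:
\begin{itemize}
\item[(a)] $f^0$ is a positive multiple of $\sqrt{\sigma_n}$, and $\Omega=\R^2$;
\item[(b)] $f^0$ is a positive multiple of $\sqrt{\sigma_n}(z-2w_n,y)$, and $\Omega=\{z>w_n/2\}$.
\end{itemize}

\begin{Prop}\label{wave}
In either case, let $\phi$ solve
\[
L\phi=0,\qquad\phi(0)=(i\lambda_n)^{-1}e^{i\lambda_nz}f^0,\qquad\partial_t\phi(0)=0,
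\]
and put
\[
f=f^0\exp\Big(\frac12\int_0^t(u_1-1)\,d\tau\Big),\qquad E=e^{-i\lambda_nz}\nabla\phi-fe_1 .
\]
Then $\phi$ is supported in $\{|x|\le3r\}$, and
\begin{equation}\label{E0}
\Theta_n^{-1}G_nf^0\le f\le\Theta_nG_nf^0,\qquad\|E\|_{L^2(\Omega)}\lea h_n^\beta G_n\|f^0\|_2 .
\end{equation}
In case \textup{(a)} we have in addition $\phi=0$ for $z>-w_n+d_n$, and
\begin{equation}\label{E1}
\|\nabla E\|_2\lea w_n^{-1}G_n\|f^0\|_2 .
\end{equation}
\end{Prop}

\begin{proof}
We drop the index $n$ from $w,h,\lambda,G$, and we normalize $\|f^0\|_2=1$. Then $\|f^0\|_\infty\lea w^{-1}$ and $\|\nabla^jf^0\|_2\lea w^{-j}$ for $j\le2$. The statements on supports follow from finite speed of propagation. The bounds on $f$ follow from \eqref{match}, \eqref{V} and $Y_n\le2K_n$.

\smallskip
\textbf{Step I. Growth of errors.}
Let $\varphi$ be smooth, supported in the unit ball, and zero on $\Omega\setminus\Omega_n$. In both cases $\phi$ has these properties. By \eqref{v1}, $|z|^{1/2}|u|^2\le CV^2$ on the unit ball. In view of \eqref{match}, Proposition~\ref{key} applies to $\varphi$ with
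\[
m=Z_n+X_n+C\kappa+CV^2 .
\]
For this choice, $G\le e^M\le\Theta_nG$. Thus
\begin{equation}\label{prop}
\frac{\|\partial\varphi(t)\|_{L^2(\Omega)}}{G(t)}\lea\|\partial\varphi(0)\|_{L^2(\Omega)}+\int_0^t\frac{\|L\varphi(\tau)\|_{L^2(\Omega)}}{G(\tau)}\,d\tau .
\end{equation}

\smallskip
\textbf{Step II. The approximate solution.}
Let
\[
g=f^0\exp\Big(\frac12\int_0^t(\tilde u_1-1)\,d\tau\Big),\qquad\phi^{\rm a}=(i\lambda)^{-1}e^{i\lambda z}g .
\]
By \eqref{v3} and \eqref{V}, we have $|g-f|\lea h^\beta f$ and $\|\nabla^jg\|_2\lea h^{-j}G$ for $j\le2$. Since $2\partial_tg=(\tilde u_1-1)g$, Lemma~\ref{vel} also gives $\|Lg\|_2\lea h^{-2}V^2G$. A direct computation shows that
\[
e^{-i\lambda z}L\phi^{\rm a}=-2\partial_tg+(u_1-1)g+(i\lambda)^{-1}Lg=(u_1-\tilde u_1)g+(i\lambda)^{-1}Lg .
\]
As $\lambda^{-1}h^{-2}=w^{2\delta}\le h^\beta$, we get $\|L\phi^{\rm a}\|_2\lea h^\beta V^2G$. At $t=0$ the difference $\phi-\phi^{\rm a}$ vanishes, and its time derivative has $L^2$ norm at most $C(1+\|u_0\|_\infty)/\lambda$. By \eqref{prop} and \eqref{V},
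\[
\|\partial(\phi-\phi^{\rm a})\|_{L^2(\Omega)}\lea h^\beta G .
\]
Since $e^{-i\lambda z}\nabla\phi^{\rm a}=ge_1+(i\lambda)^{-1}\nabla g$, this proves \eqref{E0}.

\smallskip
\textbf{Step III. Derivatives of the envelope.}
We are now in case (a). Put $F=e^{-i\lambda z}\nabla\phi$ and $\phi^{(j)}=e^{i\lambda z}\partial_j(e^{-i\lambda z}\phi)$ for $j=1,2$. Then
\[
L\phi^{(j)}=-\partial_ju\cdot\nabla\phi,\qquad\partial_jF=e^{-i\lambda z}\nabla\phi^{(j)},\qquad\|\partial\phi^{(j)}(0)\|_2\lea w^{-1}.
\]
By \eqref{E0}, $\|F\|_2\lea G$. Let $N=\sup_{[0,t_1]}w\|\nabla F\|_2/G$, which is finite because $\phi$ is smooth. The Gagliardo--Nirenberg inequality and \eqref{v2} give
\[
\|L\phi^{(j)}\|_2\le\|\nabla u\|_{L^p(\Omega_n)}\|F\|_{2/\beta}
\lea w^{-\beta}V\|F\|_2^\beta\|\nabla F\|_2^{1-\beta}\lea w^{-1}VGN^{1-\beta}.
\]
Now \eqref{prop} yields $N\lea1+N^{1-\beta}$, so that $N\lea1$. Finally, $\|f\|_{2/\beta}\lea w^{\beta-1}G$, and hence
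\[
\|\nabla f\|_2\lea G\|\nabla f^0\|_2+\|f\|_{2/\beta}\int_0^t\|\nabla u\|_{L^p(\Omega_n)}\,d\tau\lea w^{-1}G .
\]
This proves \eqref{E1}.
\end{proof}

\subsection{A priori estimate on $\cV(t)$}

\begin{Prop}\label{rem}
There is a constant $C_0\ge1$, independent of $R,T,n_0$ and $t_1$, such that
\[
\cV(t_1)\le C_0(1+R/n_0).
\]
\end{Prop}

The main step is to compare the Lorentz force with the force in \eqref{model}.

\begin{Lem}\label{stress}
We have $\nabla\cdot(B\otimes B)=e_2\partial_y\rho+\nabla\cdot\Sigma$, where $\|\Sigma\|_2+\|\Sigma\|_p\le C$. Moreover, with $f_n=\sqrt{\rho_n}$,
\begin{equation}\label{bnorm}
\|b\|_2\le C,\qquad\|b\|_{2p}\le C+C\sum_n\|f_n\|_{2p}.
\end{equation}
\end{Lem}

\begin{proof}
Let $\phi_n$ and $E_n$ be given by Proposition~\ref{wave}, case (a), with $f^0=f_n^0$. The corresponding function $f$ is $f_n$. Put
\[
B^\sharp=\sqrt2\sum_n\nabla^\perp\re\phi_n,\qquad B^\flat=B-B^\sharp=\alpha e_2+b^\flat .
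\]
The series converges in every $H^m$, because the series of initial data does and $u$ is smooth on $[0,t_1]$. For fixed $u$ the induction equation is linear. By \eqref{data}, $B^\flat$ solves it with data $(B^\flat,D_tB^\flat)(0)=(\alpha e_2+b_0,a_0)$.

\smallskip
\textbf{Step I. The exterior field.}
By \eqref{hole} and finite speed of propagation, $B^\flat$ is supported in $O=\{|x|\ge8r\}$. Thus $B^\flat$ and $B^\sharp$ have disjoint supports. On $O$ we have $|\bar u|+|\nabla\bar u|\le C$ by \eqref{far}. Hence \eqref{Hone} and \eqref{V} give $\|b^\flat\|_{H^1}\le C$. So $B^\flat\otimes B^\flat-\alpha^2e_2\otimes e_2$ is bounded in $L^2\cap L^p$. The remaining contributions to $\Sigma$ are supported in the unit ball, and it suffices to bound them in $L^p$.

\smallskip
\textbf{Step II. The errors of geometric optics.}
We have
\[
B^\sharp=\sum_n\big(\sqrt2\,f_n\cos(\lambda_nz)\,e_2+\tilde E_n\big),\qquad|\tilde E_n|\le\sqrt2\,|E_n|.
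\]
By \eqref{XY}, $G_n\|f_n^0\|_2\lea w_n^{1/2}$ and $\|f_n\|_\infty\lea w_n^{-1/2}$. We interpolate between \eqref{E0} and \eqref{E1}, using $h_n^{\beta(1-\beta)}\le w_n^{\beta+\beta\delta/2}$. This gives
\begin{align*}
\|E_n\|_p&\le C\|E_n\|_2^{1-\beta}\|\nabla E_n\|_2^\beta\lea w_n^{\frac12-\beta}h_n^{\beta(1-\beta)}\le w_n^{\frac12+\frac{\beta\delta}2},\\
\|E_n\|_{2p}^2&\le C\|E_n\|_2^{1-\beta}\|\nabla E_n\|_2^{1+\beta}\lea w_n^{-\beta}h_n^{\beta(1-\beta)}\le w_n^{\frac{\beta\delta}2}.
\end{align*}
In particular $\sum_n\|E_n\|_{2p}\le C$. With Step I and $\|f_n\|_2\lea w_n^{1/2}$, this proves \eqref{bnorm}.

The functions $f_n$ have disjoint supports. Also, $E_k$ vanishes on $Q_n$ when $k<n$, by the support property in Proposition~\ref{wave}. Therefore, by \eqref{scales},
\begin{multline*}
\Big\|B^\sharp\otimes B^\sharp-\sum_n\rho_n\big(1+\cos(2\lambda_nz)\big)e_2\otimes e_2\Big\|_p\\
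\le C\sum_n\|f_n\|_\infty\sum_{k\ge n}\|E_k\|_p+C\Big(\sum_n\|E_n\|_{2p}\Big)^2\le C .
\end{multline*}

\smallskip
\textbf{Step III. The oscillating stress.}
The divergence of $\rho_n\cos(2\lambda_nz)e_2\otimes e_2$ equals
\[
\frac{e_2}{2\lambda_n}\Big[\partial_z\big(\partial_y\rho_n\sin(2\lambda_nz)\big)-\partial_y\big(\partial_z\rho_n\sin(2\lambda_nz)\big)\Big].
\]
By the definition of $\rho_n$ and \eqref{v2}, $\|\nabla\rho_n\|_p\lea w_n^{-1-\beta}$. Hence $\sum_n\lambda_n^{-1}\|\nabla\rho_n\|_p\le C$, and these terms can be included in $\nabla\cdot\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rem}]
Let $S_\infty=\nu\Delta((1-\chi)S)\in L^1\cap L^\infty$. By \eqref{S},
\[
-\nu\Delta\bar u=\PP(e_2\partial_y\rho)+S_\infty*\rho .
\]
With Lemma~\ref{stress}, the velocity equation becomes
\begin{equation}\label{veq}
D_tv-\nu\Delta v=\PP\nabla\cdot(\Sigma-u\otimes u)-S_\infty*\rho-\partial_t\bar u+\partial_z\bar u,\qquad v(0)=u_0-\bar u(0).
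\end{equation}
Let $q\in\{2,p\}$. By \eqref{v1} and $\|\rho\|_1\le C$,
\[
\|\bar u\|_q+\|\bar u\|_{2q}+\|S_\infty*\rho\|_q\le C,\qquad\|\partial_t\bar u\|_{L^p(0,t_1;L^q)}\le CR/n_0 .
\]
Furthermore,
\[
\|v\|_{2q}^2\le\|v\|_q\|v\|_\infty\le C\|v\|_q\|v\|_p^\beta\|\nabla v\|_p^{1-\beta}.
\]
The norm of the right side in $L^p(0,t_1)$ is at most $CR^2T^{\beta/p}\le C$. So the right side of \eqref{veq} is bounded by $C(1+R/n_0)$ in $L^p(0,t_1;W^{-1,q})$. We apply \eqref{MR} with $a=p$. The change of coordinates only adds the term $\partial_zv$ to the time derivative, and this term is controlled by the other norms.

It remains to estimate the free evolution of $\bar u(0)$. By \eqref{CZ}, $\|\bar u^{(n)}(0)\|_q\lea w_n^{1/2}$ and $\|\nabla\bar u^{(n)}(0)\|_q\lea w_n^{-\beta}$. Hence
\[
\|\nabla e^{\nu t\Delta}\bar u^{(n)}(0)\|_q\lea\min\big(t^{-1/2}w_n^{1/2},w_n^{-\beta}\big)\le t^{-1/4}w_n^{\frac14-\frac\beta2}.
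\]
Since $p<4$, the sum over $n$ is bounded in $L^p(0,1)$. This completes the proof.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{Thm1}}\label{close}
Fix $R=4C_0$, then $T$ as in \eqref{T}, and then a sufficiently large $n_0\ge R$. At $t=0$ we have $Y_n=\theta_n=0$, and \eqref{CZ} holds directly. So \eqref{ansatz} holds strictly at $t_1=0$. On compact subintervals of $[0,T^*)$ the velocity is bounded. Hence $\sup_nY_n/K_n$ and $\sup_n\|\theta_n\|_{L^\infty(Q_n)}$ are continuous in $t$, and so is $\cV$. Propositions~\ref{int} and \ref{rem} improve all three bounds in \eqref{ansatz}. Thus \eqref{ansatz} holds for every $t_1<\min(T,T^*)$.

Since $G_{n_0}=1$, \eqref{XY} gives $X_{n_0}\ge n_0^2/C$. Therefore
\[
C^{-1}n_0^2\,t_1\le Y_{n_0}(t_1)\le2n_0^{3/2}\qquad\text{for all }t_1<\min(T,T^*).
\]
For large $n_0$ this forces $T^*\le Cn_0^{-1/2}<T<\epsilon$. In particular, all estimates of this section hold on $[0,T^*)$.

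The $L^2$ norm of $(u,b)$ is bounded by \eqref{ansatz}, \eqref{v1} and \eqref{bnorm}. Lemma~\ref{cont} now gives the second part of \eqref{blow} for $4<q<\infty$, and the case $q=\infty$ follows by interpolation. Let $Y_n^*=\lim_{t\uparrow T^*}Y_n(t)$. We claim that
\begin{equation}\label{sumY}
\sum_nY_n^*=\infty .
\end{equation}
Otherwise the $G_n$ would be uniformly bounded, and \eqref{XY} would bound $f_n$ by a fixed multiple of $f_n^0$. Since $\sum_n\|f_n^0\|_{2p}<\infty$, \eqref{bnorm} would then bound $\|b\|_{2p}$, contrary to Lemma~\ref{cont}. By \eqref{origin} and \eqref{sumY}, $\int_0^tu_1(\tau,0)\,d\tau\to\infty$ as $t\uparrow T^*$. This is the first part of \eqref{blow}, and Theorem~\ref{Thm1} is proved.\hfill$\square$

\section{Proof of Theorem \ref{Thm2}}\label{Ltwo}

Let $(u,B)$ be the planar solution of Section~\ref{Blow} with $\alpha=0$ and $u_0=b_0=a_0=0$. Then $B=B^\sharp$, and so
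\begin{equation}\label{ahead}
B=0\qquad\text{for }z>0 .
\end{equation}
Adding third components gives a solution of \eqref{MHDw} exactly when
\begin{equation}\label{third}
D_tu_3-\nu\Delta u_3+u\cdot\nabla u_3=B\cdot\nabla B_3,\qquad LB_3=B\cdot\nabla u_3 .
\end{equation}
This system is linear and does not act back on $(u,B)$. By the energy estimate used for \eqref{Hm}, it is well posed in $H^m\times H^m\times H^{m-1}$ on every compact subinterval of $[0,T^*)$.

Let $\mathcal F$ be the Fr\'echet space of smooth functions supported in the closed unit ball. For $\varphi\in\mathcal F$, let $\mathcal T_t\varphi=B_3(t)$, where $(u_3,B_3)$ solves \eqref{third} with $(u_3,B_3,\partial_tB_3)(0)=(0,\varphi,0)$. We shall show that, for each integer $k\ge0$, the maps $\mathcal T_t:\mathcal F\to H^{-k}$, $t<T^*$, are not equicontinuous.

\smallskip
\textbf{Step I. A lower bound for the gain.}
We claim that $Y_n^*>K_n$ for every $n$. Suppose that $Y_n^*\le K_n$. By \eqref{XY} and induction, $Y_j^*\le C\le K_j$ for all $j>n$. Then $Y_{j+1}^*\le Ce^{C-K_j}$ for $j>n$, which contradicts \eqref{sumY}. It follows that
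\begin{equation}\label{gain}
\lim_{t\uparrow T^*}G_n(t)\ge\exp\Big(\frac12\sum_{n_0\le j<n}K_j\Big)\ge\exp\big(n^{5/2}/10\big)\qquad\text{for all large }n .
\end{equation}

\smallskip
\textbf{Step II. Failure of equicontinuity.}
Suppose that there are $M$ and $m$ such that
\begin{equation}\label{equi}
\|\mathcal T_t\varphi\|_{H^{-k}}\le M\|\varphi\|_{H^m}\qquad\text{for all }\varphi\in\mathcal F,\ t<T^*.
\end{equation}
By linearity this also holds for complex $\varphi$. Take $f^0$ and $\phi$ as in Proposition~\ref{wave}, case (b), with $\|f^0\|_2=1$, and let $\varphi=\phi(0)$. The backward light cone of a point with $z>0$ lies in $\{z>0\}$. By \eqref{ahead} and \eqref{third}, we therefore have $\mathcal T_t\varphi=\phi(t)$ on $\{z>0\}$. Since $f^0$ is supported in $Q_n^+$, \eqref{E0} gives
\[
\Big|\int e^{-i\lambda_nz}f^0\,\partial_z(\mathcal T_t\varphi)\,dx\Big|\ge\int ff^0\,dx-\|E\|_{L^2(\Omega)}\ge\frac{G_n(t)}{2\Theta_n}.
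\]
By \eqref{equi} and an integration by parts, the left side is at most $C_{k,m}M\lambda_n^{k+m}$. As $\Theta_n\lambda_n^{k+m}=e^{O(n^2)}$, this contradicts \eqref{gain} for large $n$.

\smallskip
\textbf{Step III. Conclusion.}
By the Banach--Steinhaus theorem, for each $k$ the set of $\varphi\in\mathcal F$ with $\sup_{t<T^*}\|\mathcal T_t\varphi\|_{H^{-k}}<\infty$ is meager. Choose a real $\varphi$ outside the union of these countably many sets. The resulting solution has all the properties stated in Theorem~\ref{Thm2}.\hfill$\square$

\section{Proof of Theorem \ref{Thm3}}\label{Sharp}

We return to the original coordinates. Put $\varepsilon=s-\frac14\in(0,\frac14)$ and $\vartheta=\varepsilon/4$. In this section $\lambda$ and $\mu$ range over $\{1,2,4,\dots\}$. We denote by $P_\lambda$ the Littlewood--Paley projections, where $P_1$ contains all low frequencies, and we write $f_\lambda=P_\lambda f$. Space-time norms are taken on an interval $[0,t_1]$ with $t_1\le T\le1$. Define
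\begin{align*}
\|u\|_\cU&=\sup_\mu\mu^\varepsilon\big(\|u_\mu\|_{L^2L^\infty}+\mu^{3/4}\|u_\mu\|_{L^2L^2}\big),\\
\|b\|_{\cW^\sigma}&=\|b(0)\|_{H^\sigma}+\|\partial_tb(0)\|_{H^{\sigma-1}}+\|(\partial_{tt}-\Delta)b\|_{L^1H^{\sigma-1}},\\
\|W\|_\cZ&=\|u\|_{L^\infty H^s}+T^{-\vartheta}\|u\|_\cU+\|b\|_{\cW^s}.
\end{align*}
Note that $\|u\|_{L^2L^\infty}\le C\|u\|_\cU$ and $\|W\|_{L^\infty\cH^s}\le C\|W\|_\cZ$. We also write
\[
\cD F=\int_0^te^{\nu(t-\tau)\Delta}\PP\nabla\cdot F\,d\tau .
\]

\subsection{Bilinear estimates}

\begin{Prop}\label{bil}
For $0<\sigma<\frac34$ we have
\begin{gather}
\|u\otimes b\|_{L^1H^\sigma}\le C\|u\|_\cU\|b\|_{\cW^\sigma},\label{ub}\\
\|\cD(b\otimes b')\|_{L^\infty H^s}+T^{-\vartheta}\|\cD(b\otimes b')\|_\cU\le CT^\vartheta\|b\|_{\cW^s}\|b'\|_{\cW^s}.\label{bb}
\end{gather}
\end{Prop}

\begin{proof}
Let $\mu\le\lambda$. Tile the frequency plane by squares $Q$ of side $\mu$, and let $P_Q$ be the corresponding projections. The refined Strichartz estimate of Klainerman--Tataru \cite{KT} reads
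\[
\|e^{\pm it|D|}P_Qf_\lambda\|_{L^4L^\infty}\le C\mu^{1/2}\lambda^{1/4}\|P_Qf_\lambda\|_2 .
\]
For $\lambda=1$ this is Bernstein's inequality. For $\lambda>1$ it follows, by the $TT^*$ argument, from the bound $C\mu(\lambda/|t|)^{1/2}$ for the localized wave kernel. By Duhamel's formula and Minkowski's inequality,
\begin{equation}\label{Str}
\mu^{-1/2}\lambda^{-1/4}\Big(\sum_Q\|P_Qb_\lambda\|_{L^4L^\infty}^2\Big)^{1/2}
+\Big(\sum_Q\|P_Qb_\lambda\|_{L^\infty L^2}^2\Big)^{1/2}\le C\lambda^{-\sigma}\|b\|_{\cW^\sigma}.
\end{equation}
In particular $\|b_\lambda\|_{L^4L^\infty}\le C\lambda^{3/4-\sigma}\|b\|_{\cW^\sigma}$.

To prove \eqref{ub}, write $u\otimes b=\sum_\lambda u_{\le8\lambda}\otimes b_\lambda+\sum_\mu u_\mu\otimes b_{<\mu/8}$. Since $\sigma>0$, the first sum has $H^\sigma$ norm at most $C\|u\|_\infty\|b\|_{H^\sigma}$. The $\mu$th term of the second sum has $L^1H^\sigma$ norm at most
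\[
C\mu^\sigma\|u_\mu\|_{L^2L^2}\|b_{<\mu/8}\|_{L^4L^\infty}\le C\mu^{-\varepsilon}\|u\|_\cU\|b\|_{\cW^\sigma}.
\]
This proves \eqref{ub}.

For \eqref{bb}, let $F=b\otimes b'$ and normalize both $\cW^s$ norms to one. We claim that
\begin{equation}\label{Fmu}
\|F_\mu\|_{L^2L^\infty}+\mu^{3/4}\|F_\mu\|_{L^4L^2}\le C\mu^{\frac32-2s}=C\mu^{1-2\varepsilon}.
\end{equation}
The product $b_\lambda\otimes b'_{\lambda'}$ contributes to $F_\mu$ only if $\max(\lambda,\lambda')\sim\mu$ or $\lambda\sim\lambda'\gg\mu$. In the first case we put the lower frequency in $L^4L^\infty$ and the higher one in $L^4L^\infty$ or $L^\infty L^2$. This gives \eqref{Fmu}. In the second case each square $Q$ of the first factor interacts with boundedly many squares of the second. By \eqref{Str} and the Cauchy--Schwarz inequality, the contribution to the left side of \eqref{Fmu} is at most
\[
C\sum_{\lambda\ge\mu}\big(\mu\lambda^{\frac12-2s}+\mu^{\frac54}\lambda^{\frac14-2s}\big)\le C\mu^{\frac32-2s}.
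\]
The sum converges because $s>\frac14$. This proves \eqref{Fmu}.

For $t\le1$, the operator $e^{\nu t\Delta}\PP\nabla\cdot$ acts on $F_\mu$ with norm at most $C\mu e^{-ct\mu^2}$, both in $L^2$ and in $L^\infty$. By Young's inequality in time,
\begin{align*}
\|P_\mu\cD F\|_{L^2L^q}&\le C\mu\min(\mu^{-2},T)\|F_\mu\|_{L^2L^q}\le CT^{2\vartheta}\mu^{\varepsilon-1}\|F_\mu\|_{L^2L^q}\qquad(q=2,\infty),\\
\|P_\mu\cD F\|_{L^\infty L^2}&\le C\mu\min(\mu^{-2},T)^{3/4}\|F_\mu\|_{L^4L^2}\le CT^\vartheta\mu^{-s-\varepsilon/2}.
\end{align*}
Together with \eqref{Fmu}, these bounds give \eqref{bb}.
\end{proof}

\subsection{The lower bound for the lifespan}
The energy estimate for the heat equation bounds $e^{\nu t\Delta}u_0+\cD F$ in $L^\infty H^s\cap L^2H^{s+1}$ by $C(\|u_0\|_{H^s}+\|F\|_{L^2H^s})$. By Bernstein's inequality and interpolation,
\[
\|f\|_\cU\le C\|f\|_{L^2H^{s+3/4}}\le CT^{1/8}\|f\|_{L^\infty H^s\cap L^2H^{s+1}}.
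\]
We also have
\[
\|u\otimes u'\|_{L^2H^s}\le C\big(\|u\|_\cU\|u'\|_{L^\infty H^s}+\|u'\|_\cU\|u\|_{L^\infty H^s}\big).
\]

Let $e^{t\cA}$ be the semigroup of the linearization of \eqref{sys} at zero. Let $\cQ(W,W')$ be the solution of the linearized system with zero data and with the forces $\PP(b\cdot\nabla b'-u\cdot\nabla u')$ and $b\cdot\nabla u'-u\cdot\nabla b'$ in the two equations. Then
\[
W=e^{t\cA}W_0+\cQ(W,W).
\]
In the estimate of the $\cZ$ norm, the linear terms $\alpha\partial_2b$, $\alpha\partial_2u$ and $\partial_tb$ contribute $CT^{1/2}$ times that norm. They can be absorbed if $T\le T_0=T_0(\nu,\alpha,s)$. For such $T$, the preceding bounds and Proposition~\ref{bil} give
\begin{equation}\label{Z}
\|e^{t\cA}W_0\|_\cZ\le C\|W_0\|_{\cH^s},\qquad\|\cQ(W,W')\|_\cZ\le CT^\vartheta\|W\|_\cZ\|W'\|_\cZ .
\end{equation}
Suppose in addition that $T^\vartheta\|W_0\|_{\cH^s}\le c$, with $c$ small. A continuity argument in $t_1$ shows that $\|W\|_\cZ\le C\|W_0\|_{\cH^s}$ for all $t_1<\min(T,T^*)$. In particular $\|u\|_\cU\le Cc$. Now \eqref{ub} with $\sigma=\frac23$ gives
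\[
\|b\|_{\cW^{2/3}}\le C\|W_0\|_{\cH^{2/3}}+C\|u\|_\cU+C(T+\|u\|_\cU)\|b\|_{\cW^{2/3}} .
\]
For small $T_0$ and $c$ the last term is absorbed. Hence $b$ is bounded in $H^{2/3}\subset L^2\cap L^6$ on $[0,\min(T,T^*))$. By Lemma~\ref{cont}, $T^*>T$. This proves Theorem~\ref{Thm3}(i).

\subsection{Global solutions for small data}
Let $J$ be the Fourier multiplier with symbol $J(\xi)=|\xi|(1+|\xi|^2)^{-1/2}$. In our normalization the hypothesis of Theorem~\ref{Thm3}(ii) reads $\alpha^2<1+\nu$.

\begin{Lem}\label{lin}
If $\alpha^2<1+\nu$, then the symbol of $e^{t\cA}$ has norm at most $Ce^{-ctJ(\xi)^2}$ with respect to the quadratic form $|\hat u|^2+|\hat b|^2+(1+|\xi|^2)^{-1}|\partial_t\hat b|^2$.
\end{Lem}

\begin{proof}
Put $k=|\xi|$ and $\omega=\alpha\xi_2$, and drop the hats. Each component satisfies
\[
u'=-\nu k^2u+i\omega b,\qquad b''+b'+k^2b=i\omega u .
\]
The characteristic polynomial is $\tau^3+(1+\nu k^2)\tau^2+(1+\nu)k^2\tau+\nu k^4+\omega^2$. For $k>0$ we have $\omega^2<(1+\nu)k^2+\nu^2k^4$, so its roots have negative real parts by the Routh--Hurwitz criterion. This proves the lemma for $k$ in any compact subset of $(0,\infty)$.

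For large $k$, let $I=|b|^2+k^{-2}\big(|b'|^2+\re(\bar bb')+\frac12|b|^2\big)$. Then
\[
I'\le-cI+C|u|^2,\qquad(|u|^2)'\le-\nu k^2|u|^2+CI .
\]
For a small fixed $c_1>0$, the quantity $I+c_1|u|^2$ therefore decays at a uniform exponential rate.

For small $k$, put $\varkappa=k^2-\omega^2$, $g=b'-i\omega u$ and $m=b+g$. Then
\begin{gather*}
u'=-\nu k^2u+i\omega m-i\omega g,\qquad m'=i\omega u-\varkappa(m-g)+i\nu\omega k^2u,\\
g'=-g-\varkappa(m-g)+i\nu\omega k^2u .
\end{gather*}
Let $I=|u|^2+|m|^2+\iota\im(\bar um)$, where $\iota=0$ if $\omega^2<k^2/2$ and $\iota=(\nu k^2-\varkappa)/\omega$ otherwise. In both cases $\iota=O(k)$. Up to an error $O(k^3I+k|g|\sqrt I)$, the derivative $I'$ equals
\[
-2\nu k^2|u|^2-2\varkappa|m|^2\qquad\text{or}\qquad-(\nu k^2+\varkappa)(|u|^2+|m|^2),
\]
respectively. In the first case $\varkappa\ge k^2/2$. In the second, $\nu k^2+\varkappa\ge(1+\nu-\alpha^2)k^2$. Hence
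\[
I'\le-ck^2I+C_1|g|^2,\qquad(|g|^2)'\le-|g|^2+Ck^4I .
\]
So $I+2C_1|g|^2$ decays at a rate comparable to $k^2$.
\end{proof}

We now prove Theorem~\ref{Thm3}(ii). Take $T=T_0$, write $\|\cdot\|$ for the norm of $\cH^s$, and let $\|W_0\|\le\epsilon_1$ with $\epsilon_1$ small. By part (i) and its proof, the solution exists on $[0,T_0]$ and $\|W\|_\cZ\le C\|W_0\|$. Set
\[
[\cQ]=\|\cQ\|_\cZ+\|J^{-1}\cQ(T_0)\| .
\]
The forces defining $\cQ(W,W')$ are divergences of tensors $F$ that satisfy $\|P_1F\|_{L^1L^2}\le C\|W\|_\cZ\|W'\|_\cZ$. So \eqref{Z} improves to $[\cQ(W,W')]\le C\|W\|_\cZ\|W'\|_\cZ$.

Split $W=W^{\rm l}+W^{\rm h}$, where $W^{\rm l}=e^{t\cA}P_1W_0$. Products of components of $W^{\rm l}$ have bounded frequencies. The linear estimates above and Ladyzhenskaya's inequality therefore give
\[
[\cQ(W^{\rm l},W^{\rm l})]\le C\|W^{\rm l}\|_{L^\infty L^4}^2\le C\|W_0\|\|JW_0\| .
\]
Also, $\|W^{\rm h}\|_\cZ\le C\|JW_0\|+[\cQ(W,W)]$. By bilinearity,
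\[
[\cQ(W,W)]\le C\|W_0\|\big(\|JW_0\|+[\cQ(W,W)]\big),
\]
and so $[\cQ(W,W)]\le C\|W_0\|\|JW_0\|$.

Let $W_j=W(jT_0)$, and suppose that $\|W_j\|\le\epsilon_1$ for $j<n$. Then the solution exists up to time $nT_0$, and for $j<n$,
\[
W_{j+1}=e^{T_0\cA}W_j+JN_j,\qquad\|N_j\|\le C\epsilon_1\|JW_j\| .
\]
Uniformly in $\xi$, the sequence $(Je^{-cjJ^2})_{j\ge0}$ is bounded in $\ell^2$, and $(J^2e^{-cjJ^2})_{j\ge0}$ is bounded in $\ell^1$. By Lemma~\ref{lin}, Young's inequality in $j$ and Plancherel's theorem,
\[
\max_{j\le n}\|W_j\|^2+\sum_{j\le n}\|JW_j\|^2\le C\|W_0\|^2+C\epsilon_1^2\sum_{j<n}\|JW_j\|^2 .
\]
For small $\epsilon_1$ the last term is absorbed, and $\|W_n\|\le C\|W_0\|$. If $\|W_0\|\le\epsilon_1/C$, this holds for all $n$ by induction. The local estimate then bounds $\|W(t)\|$ between the times $jT_0$. The proof of Theorem~\ref{Thm3} is complete.\hfill$\square$

\end{document}
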